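# Augmented spectral filtering and the detection threshold for dependence between high-dimensional data sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a finite-rank dependence between several Gaussian data sets can be detected if their covariance matrices are unknown and their dimensions are proportional to the sample size. Our method shares its use of cross terms with the augmented James–Stein construction of Seong, Hong and Jung (2026). Each band of sample principal components serves as a target subspace for the latent factors, and the nonorthogonality of the projected factors supplies additional information. This geometry defines an explicit matrix with spectral radius $\varrho$. If $\varrho>1$, a single test with exact level control is consistent, without knowledge of the covariances, the loadings or the number of factors. If $\varrho<1$, no rotation-invariant procedure detects the dependence consistently or estimates the factors nontrivially. The result holds for any fixed numbers of data sets and factors, for general covariance spectra, and for loadings that are delocalized in the population eigenbasis. It contains the known threshold for identity covariances and shows that canonical correlation analysis is in general strictly suboptimal.

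## 1. Introduction

Deciding whether several data sets measured on the same subjects share a common signal is a basic problem of multivariate analysis. The classical tools are canonical correlation analysis (CCA) and its multiset versions [1, 2]. When the dimensions grow in proportion to the sample size, these tools undergo a phase transition. Consider two data sets, or *views*, with aspect ratios satisfying $\gamma_1+\gamma_2<1$. A canonical correlation $\rho$ produces an outlying sample canonical correlation if and only if $\rho^4>\gamma_1\gamma_2/\{(1-\gamma_1)(1-\gamma_2)\}$ [3, 4, 5]. Below this value, the sample canonical correlations do not support a consistent test [6].

Other procedures can do better. Du, Hu and Lepsveridze [7] proved that the information-theoretic threshold is $\rho^4=\gamma_1\gamma_2$ for two views with identity covariances and one canonical pair. Related thresholds are known for correlated spiked models [7, 8, 9] and for partial least squares [10]. For general covariances, ridge-regularized versions of CCA have been developed as tests of independence [11, 12].

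The optimal thresholds in these works require white noise, whereas the results for general covariances analyze particular statistics. To our knowledge, it has remained open what the best procedure can detect at a given set of covariances, and whether one procedure can achieve this without knowing them. We answer both questions for any fixed numbers of views and factors, under a delocalization condition on the loadings.

The eigenvector estimator of Seong, Hong and Jung [13] involves two observations, of which the first has a parallel here and the second informs our multi-factor case. First, a target subspace of proportional dimension is useful only if it captures more signal than its dimension accounts for [13, Section 4.2]. Second, orthogonal signals can have nonorthogonal projections onto a target, and these cross terms can be exploited [13, Section 3.3]. No target is given in our problem, but every band of sample principal components of every view is one. We weight the bands by matrix-valued filters and pass the output of each view to the other views. The growth rate $\varrho$ of this iteration turns out to be the exact threshold.

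Section 2 introduces the model. Section 3 constructs the test, and Section 4 shows that its threshold cannot be improved. Section 5 compares the result with existing thresholds, and Section 6 discusses its limitations. All proofs are given in Appendix A.

## 2. Multi-view model and PCA asymptotics

This section specifies the model and describes how the latent factors are distributed over the sample principal components.

For each view $j\in[M]$, where $M\ge2$, we observe the $n\times p_j$ matrix
$$
X_j=\bigl\{\xi\Lambda_j^\top+Z_j(I-\Lambda_j\Lambda_j^\top)^{1/2}\bigr\}\Sigma_j^{1/2}.\tag{2.1}
$$
Here $\xi\in\mathbb R^{n\times d}$ and $Z_1,\dots,Z_M$ are independent standard Gaussian matrices, and the loadings $\Lambda_j\in\mathbb R^{p_j\times d}$ satisfy $\|\Lambda_j\|<1$. The rows of $X_j$ have covariance $\Sigma_j$, and the cross-covariances are $\Sigma_j^{1/2}\Lambda_j\Lambda_l^\top\Sigma_l^{1/2}$.

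This is the latent-factor form of CCA [14]. Every nonsingular Gaussian law with finite-rank cross-covariances can be written in this way. We denote the law (2.1) by $\mathbb P_1$, and by $\mathbb P_0$ the law with the same $\Sigma_j$ and independent views.

Fix an orthonormal eigenbasis of $\Sigma_j$ with eigenvalues $t_{j,a}$. Let $\lambda_{j,a}\in\mathbb R^d$ be the rows of $\Lambda_j$ in this basis.

**Assumption 1.** The numbers $M$ and $d$ are fixed. There is a constant $L$ such that the following hold for each $j$.

(a) $p_j/n\to\gamma_j\in(0,\infty)$.

(b) The $t_{j,a}$ lie in $[1/L,L]$, and their empirical distribution converges weakly to $H_j$.

(c) The matrix-valued measure $\sum_a\lambda_{j,a}\lambda_{j,a}^\top\delta_{t_{j,a}}$ converges weakly to $\Gamma_j$, whose total mass satisfies $G_j\prec I$.

(d) $\max_a|\lambda_{j,a}|^2\le L/p_j$.

Condition (d) allows the loadings to favor some parts of the spectrum, but not individual eigenvectors. It is no restriction if every eigenvalue of $\Sigma_j$ has multiplicity of order $p_j$, because the eigenbasis can then be chosen to satisfy it.

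A possibly randomized procedure is *invariant* if its output has the same law when each $X_j$ is multiplied on the right by an orthogonal matrix. Tests and factor scores based on CCA, ridge CCA, partial least squares or radial kernels are invariant. Such a procedure can be run from the Gram matrices
$$
K_j=n^{-1}X_jX_j^\top=\sum_{i=1}^n s_{j,i}\,u_{j,i}u_{j,i}^\top,\qquad s_{j,1}\ge\dots\ge s_{j,n}.
$$
We choose the eigenbasis $U_j=[u_{j,1},\dots,u_{j,n}]$ uniformly at random among the valid ones. Under $\mathbb P_0$, the $U_j$ are independent Haar matrices, whatever the covariances.

The spectral distribution of $K_j$ converges to a law $\mu_j$ whose Stieltjes transform solves
$$
z=-\frac1{m_j(z)}+\gamma_j\int\frac{t\,dH_j(t)}{1+tm_j(z)} .
$$
The law $\mu_j$ has mass $(1-\gamma_j)_+$ at zero and a continuous density on $(0,\infty)$, and $m_j$ extends continuously to $(0,\infty)$ [15]. Let $q_j(u)$ be the upper $u$-quantile of $\mu_j$. For almost every $u\in[0,1]$, define
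$$
V_j(u)=\mathbf 1\{u<\gamma_j\}\int\frac{d\Gamma_j(t)}{|1+t\,m_j(q_j(u))|^2},\qquad w_j(u)=V_j(u)-G_j .\tag{2.2}
$$
The kernel in (2.2) is, up to normalization, the eigenvector overlap of Ledoit and Péché [16]. We call $w_j$ the *profile* of view $j$. Integrals without a specified measure are over $u\in[0,1]$.

**Lemma 2.1.** *Suppose Assumption 1 holds. Then $w_j$ is essentially bounded and $\int w_j=0$. If $g$ is continuous or the indicator of an interval, then under $\mathbb P_1$,*
$$
\frac1n\sum_{i=1}^n g(i/n)\,\xi^\top u_{j,i}u_{j,i}^\top\xi\xrightarrow{P}\int g\,(I+w_j).
$$

Thus no single principal component is aligned with the factors, but a band of components may contain more or less than its share of them.

## 3. Augmented filtering

### 3.1. Bands of principal components as target subspaces

Let $\bar\xi=\xi(\xi^\top\xi)^{-1/2}$ be the orthonormal frame of the factors. For an interval $\mathcal I\subset[0,1]$, let $P_{\mathcal I}$ be the projection onto the span of those $u_{j,i}$ with $i/n\in\mathcal I$. By Lemma 2.1,
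$$
\bar\xi^\top P_{\mathcal I}\bar\xi\xrightarrow{P}|\mathcal I|\,I+\int_{\mathcal I}w_j .
$$
The first term is what an unrelated subspace of the same dimension would capture. The diagonal of the second term is the excess information about each factor. Its off-diagonal entries are the overlaps between the projections of distinct factors.

### 3.2. Single-factor case

The following informal calculation motivates the construction and is not used in the proofs. Let $d=1$, and take a vector with a small alignment with $\xi$ and an otherwise diffuse direction. Reweight its coordinates in the basis $U_j$ by $f(i/n)$, where $\int f=0$.

The component along $\xi$ is multiplied by $\int fw_j$, and the squared norm by $\int f^2$. The squared alignment is therefore multiplied by at most $\int w_j^2$, with equality at $f=w_j$. The output is no longer diffuse with respect to view $j$, so the next step must use a different view. Detection should be possible when the total gain along such sequences of views grows geometrically.

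### 3.3. Augmented filters in the multi-factor case

With several factors, we filter several vectors jointly, so that each can borrow from the others. A *filter* of size $D$ is a continuous function $f$ from $[0,1]$ to the symmetric $D\times D$ matrices with $\int f=0$. Applied to view $j$, a filter $f_j$ gives
$$
F_j=\sum_{i=1}^n f_j(i/n)\otimes u_{j,i}u_{j,i}^\top .
$$

For square matrices $Y_1,\dots,Y_M$, let $\mathrm{NB}(Y_1,\dots,Y_M)$ be the block matrix whose $(j,l)$ block is $\mathbf 1\{j\ne l\}Y_l$. This is a non-backtracking matrix, as used for community detection [17]. The blocks of its powers are sums of *alternating* products, in which consecutive factors come from different views. For tuples $f=(f_j)$ and $g=(g_j)$, put
$$
B_f=\mathrm{NB}(F_1,\dots,F_M),\qquad 
\mathcal T(f,g)=\mathrm{NB}\Bigl(\int f_1\otimes g_1,\dots,\int f_M\otimes g_M\Bigr).
$$
Let $\varrho(f,g)$ be the spectral radius of $\mathcal T(f,g)$. The quantity that governs detection is
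$$
\varrho:=\varrho(w,w).\tag{3.1}
$$
It is the spectral radius of an $Md^2\times Md^2$ matrix determined by the triples $(\gamma_j,H_j,\Gamma_j)$.

The next lemma shows that the diffuse part of a filtered vector does not return to the factor space.

**Lemma 3.1.** *Suppose Assumption 1 holds, and let $E=I_D\otimes\bar\xi$. For $a\in[k]$, let $F^{(a)}$ be obtained by applying a filter $f^{(a)}$ to view $j_a$, where $j_a\ne j_{a+1}$. Then under $\mathbb P_1$,*
$$
E^\top F^{(1)}\cdots F^{(k)}E\xrightarrow{P}\prod_{a=1}^k\int f^{(a)}\otimes w_{j_a},\qquad 
\frac1n\operatorname{tr}F^{(1)}\cdots F^{(k)}\xrightarrow{P}0 .
$$

This is an instance of conditional freeness, established for unitary matrices in [18]. It gives $\|B_f^k\|\ge\varrho(f,w)^k-o_P(1)$ under $\mathbb P_1$. We also need upper bounds.

**Lemma 3.2.** *Suppose Assumption 1 holds. Let $K,r>0$ satisfy $\sup_{j,u}\|f_j(u)\|\le K$ and $\|\mathcal T(f,f)^k\|\le Kr^{2k}$ for all $k\ge0$. There is a constant $C$, depending on $f$ only through $K$, $r$ and $D$, such that the following hold for each fixed $k$.*

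*(i) Under $\mathbb P_0$, $\|B_f^k\|\le C(k+1)r^k+o_P(1)$.*

*(ii) If also $\|\mathcal T(f,w)^{l}\|\le Kr^{l}$ for all $l\ge0$, then under $\mathbb P_1$, $\|B_f^k\|\le C(k+1)^4r^k+o_P(1)$.*

When $f$ is close to $w$, the signal grows like $\varrho^k$ and the noise like $\varrho^{k/2}$.

### 3.4. An adaptive test

The profiles are unknown, but the null law of $\|B_f^k\|$ involves no unknown parameter. We can therefore search over filters and still control the level exactly.

Fix an enumeration $(f^h,k_h)_{h\ge1}$ of all pairs consisting of a positive integer and an $M$-tuple of polynomial filters with rational coefficients and a common, arbitrary size. Choose $\alpha_n\in[1/n,1)$ and any $h_n\to\infty$. Let $c_{h,n}$ be the $(1-2^{-h}\alpha_n)$-quantile of $\|B_{f^h}^{k_h}\|$ when the $U_j$ are independent Haar matrices. We reject independence if
$$
\|B_{f^h}^{k_h}\|>c_{h,n}\quad\text{for some }h\le h_n.\tag{3.2}
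$$
The critical values can be tabulated in advance. The statistics are computable in polynomial time if $h_n$ grows slowly.

**Theorem 3.3.** *The test (3.2) has level at most $\alpha_n$ for every $n$ and all covariance matrices. Suppose Assumption 1 holds and $\varrho>1$. Then the following statements hold.*

*(i) The power of the test under $\mathbb P_1$ tends to one.*

*(ii) There is an invariant randomized unit vector $\hat u\in\mathbb R^n$, constructed without knowledge of the parameters, such that $\liminf_n\mathbb E_1|\bar\xi^\top\hat u|^2>0$.*

## 4. Optimality of the threshold

We now show that the profiles contain all the information relevant to the threshold. The main difficulty is that the posterior law of $\xi$ given $K_j$ involves an integral over the $p_j$-dimensional orthogonal group. The following lemma replaces it by a Gaussian law at a cost of $o(n)$ in relative entropy.

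Let $\pi_s$ be the conditional law of $U_j^\top\xi$ given the eigenvalues $s$ of $K_j$. Let $\mathsf N_f$ be the law of an $n\times d$ matrix with independent rows $N(0,I+f(i/n))$. The event $\mathcal S=\{s_{j,1}\le 2L(1+\sqrt{\gamma_j})^2\}$ has probability tending to one.

**Lemma 4.1.** *Suppose Assumption 1 holds, and let $c>0$. There is a constant $C$ such that every filter $f$ of size $d$ with $cI\preceq I+f\preceq c^{-1}I$ satisfies*
$$
\limsup_n\frac1n\,\mathbb E_1\bigl[\mathbf 1_{\mathcal S}\,\mathrm{KL}(\pi_s\|\mathsf N_f)\bigr]\le C\|f-w_j\|_{L^2}^2 .
$$

This approximation is too coarse to give contiguity directly. We combine it with an exact sign symmetry in a conditional second-moment argument, a method used for spiked models in [19].

**Theorem 4.2.** *Suppose Assumption 1 holds and $\varrho<1$.*

*(i) The law of $(K_1,\dots,K_M)$ under $\mathbb P_1$ is contiguous to its law under $\mathbb P_0$. Hence every invariant test whose size tends to zero has power tending to zero.*

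*(ii) Every invariant unit vector $\hat u\in\mathbb R^n$ satisfies $\mathbb E_1|\bar\xi^\top\hat u|^2\to0$.*

The procedures in Theorem 4.2 may depend on all the parameters, provided they are invariant. An arbitrary procedure becomes invariant when each view is first rotated at random. The same conclusions therefore hold for all procedures, on average over the orientations $(O_j\Sigma_jO_j^\top,O_j\Lambda_j)$ with $O_j$ independent Haar matrices.

## 5. Comparison with existing thresholds

### 5.1. Comparison in the single-factor case

For $d=1$ and $G_j>0$, write
$$
v_j=\int w_j^2,\qquad \chi_j^2=\frac{v_j}{G_j^2},\qquad \bar t_j=\frac1{G_j}\int t\,d\Gamma_j(t).
$$

**Proposition 5.1.** *Suppose Assumption 1 holds with $d=1$ and every $G_j>0$.*

*(i) $\varrho-1$ has the same sign as $\sum_j v_j/(1+v_j)-1$. For $M=2$, we have $\varrho^2=\rho^4\chi_1^2\chi_2^2$, where $\rho=(G_1G_2)^{1/2}$ is the limiting canonical correlation.*

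*(ii) If $\gamma_j<1$, then $\chi_j^2\ge(1-\gamma_j)/\gamma_j$. The inequality is strict unless $\bar t_j=(1-\gamma_j)\int t\,dH_j$.*

*(iii) For every $\gamma_j$, we have $\chi_j^2\ge\bar t_j^{\,2}/(\gamma_j\int t^2dH_j)$, with equality if $d\Gamma_j\propto t\,dH_j$.*

For identity covariances, part (iii) gives $\chi_j^2=1/\gamma_j$, which recovers the threshold of [7]. Replacing $\chi_j^2$ by the lower bound in part (ii) gives the CCA threshold. Thus (3.2) is consistent whenever $\rho$ is above the CCA threshold, and on a strictly larger range outside the exceptional case in (ii).

The test also works when the dimensions exceed the sample size. Suppose that $\gamma_j=2$, $d\Gamma_j\propto t\,dH_j$ and $\int t^2dH_j=4(\int t\,dH_j)^2$ in both views. Then all sample canonical correlations equal one, but the threshold is $\rho=2^{-1/2}$.

### 5.2. The gain from augmentation

For a unit vector $a\in\mathbb R^d$, let $\varrho_a$ be the value of (3.1) in the single-factor model with loadings $\Lambda_ja$.

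**Proposition 5.2.** *Suppose Assumption 1 holds with $M=2$, and that both views have the same limits $(\gamma,H,\Gamma)$. If $a$ is a unit eigenvector of $G$, then $\varrho\ge\varrho_a$. The inequality is strict if $b^\top\Gamma a$ is a nonzero measure for some $b\perp a$.*

The last condition says that two orthogonal loading directions have nonorthogonal projections onto some spectral subspace of the covariance. It plays the role of the off-diagonal target information in [13]. The CCA threshold depends only on the largest canonical correlation, whereas the optimal threshold involves all the factors jointly.

## 6. Discussion

We have identified $\varrho=1$ as the threshold for detecting finite-rank dependence between Gaussian views, and have attained it without knowledge of the model parameters.

The analysis has several limitations. We do not treat the critical case $\varrho=1$ or determine the best alignment above the threshold. Assumption 1(d) excludes loadings concentrated on isolated population eigenvectors, as in the correlated spiked models of [7, 8]. Both the exact calibration and the lower bound use Gaussianity. Finally, the search in (3.2) is designed for asymptotic optimality. We have not studied its finite-sample performance, and a direct data-driven choice of filters would be useful in practice.

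## Appendix A. Proofs and technical details

We write $\|\cdot\|$ for the operator norm, and $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean or Frobenius norm and inner product. Constants $C$ do not depend on $n$ and may change from line to line.

### A.1. Preliminary results

We use the following published results.

* **Anisotropic limit [20].** For one view, let $S=X^\top X/n$. For $\operatorname{Im}z>0$ and bounded deterministic vectors $b,b'$,
$$b^\top(S-z)^{-1}b'+z^{-1}b^\top(I+m(z)\Sigma)^{-1}b'\xrightarrow{P}0.$$
* **Strong convergence [21].** The normalized trace and the operator norm of any polynomial in independent GOE matrices converge almost surely to those of the same polynomial in free semicircular elements. Matrix coefficients are allowed.
* **Functional inequalities [22].** Lipschitz functions on $SO(n)^M$ have sub-Gaussian tails at scale $n^{-1/2}$. If $\mathsf N$ is Gaussian with covariance $W$, then
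$$\mathrm{KL}(\pi\|\mathsf N)\le\tfrac12\|W\|\,\mathbb E_\pi|\nabla\log(d\pi/d\mathsf N)|^2.$$

We also need the Ihara–Bass identity, which links the non-backtracking matrix to the Bethe Hessian [23].

**Lemma A.1.** *Let $Y_j$ be symmetric with $I+Y_j\succ0$. Put $B=\mathrm{NB}(Y_1,\dots,Y_M)$ and $\Omega=\sum_j(I+Y_j)^{-1}-(M-1)I$. If $B$ has spectral radius less than one, then $\Omega\succ0$ and*
$$
\det(I-B)=\det\Omega\prod_j\det(I+Y_j),\qquad \Omega^{-1}=I+\mathbf Y(I-B)^{-1}\mathbf 1,
$$
*where $\mathbf Y=[Y_1,\dots,Y_M]$ and $\mathbf 1=[I,\dots,I]^\top$.*

*Proof.* We have $I-B=\operatorname{diag}(I+Y_j)-\mathbf 1\mathbf Y$. The two formulas follow from the matrix determinant lemma and the Woodbury identity. Applying the first formula to $tY_j$ shows that the corresponding $\Omega$ is nonsingular for all $t\in[0,1]$. It equals $I$ at $t=0$, so it is positive definite at $t=1$. ∎

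### A.2. Proofs for Section 2

Consider one view and drop the index $j$. Put $\beta=\Sigma^{-1/2}\Lambda$ and $\Psi=I-\Lambda^\top\Lambda$. Given $X$, the rows of $\xi-X\beta$ are independent $N(0,\Psi)$.

Write $X=\sqrt n\sum_{i\le n\wedge p}\sqrt{s_i}\,u_iv_i^\top$. Complete the $v_i$ at random to an orthogonal matrix $\mathbf V$, and put $A_{il}=v_i^\top\Sigma^{-1}v_l$. The form of the Gaussian density shows that $U$ is Haar and independent of $(s,\mathbf V)$. Given $s$, the matrix $\mathbf V$ has density proportional to
$$
\exp\Bigl(-\frac n2\sum_is_iA_{ii}\Bigr)\tag{A.1}
$$
with respect to Haar measure.

Define $x_i=\beta^\top v_i$ and $\theta_i=\sqrt{ns_i}\,x_i$, with $\theta_i=0$ for $i>p$. The rows of $U^\top\xi$ are
$$
y_i=\theta_i+e_i,
$$
where the $e_i$ are independent $N(0,\Psi)$ vectors, independent of $(U,s,\mathbf V)$. In particular, $U$ is independent of $(s,y)$. Moreover, $\pi_s$ is invariant under sign changes of the individual rows $y_i$.

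Multiplying $\mathbf V$ on the left by a sign change in the eigenbasis of Assumption 1 preserves both $A$ and the law (A.1). Suppose the scalars $c_l$ are functions of $(s,A)$. Then $\sum_lc_lx_l$ is conditionally a Rademacher sum. By Assumption 1(d), its squared coefficients add up to at most $Cn^{-1}\sum_lc_l^2$. Khintchine's inequality gives, on $\mathcal S$,
$$
\mathbb E\Bigl[\Bigl|\sum_lc_lx_l\Bigr|^2\Bigm|s\Bigr]\le\frac Cn\,\mathbb E\Bigl[\sum_lc_l^2\Bigm|s\Bigr],\qquad
\mathbb E\bigl[n^4|x_i|^8+|\theta_i|^8\bigm|s\bigr]\le C.\tag{A.2}
$$

*Proof of Lemma 2.1.* Let $\nu_n=n^{-1}\sum_i\theta_i\theta_i^\top\delta_{s_i}$. Its Stieltjes transform is $\beta^\top S(S-z)^{-1}\beta$. By the anisotropic limit, $\nu_n$ converges weakly in probability to a measure $\nu$ with total mass $G$ and
$$
\int\frac{d\nu(s)}{s-z}=\int\frac{m(z)}{1+tm(z)}\,d\Gamma(t).\tag{A.3}
$$

By (A.2) and Fatou's lemma, $\operatorname{tr}\nu\le C\mu$. Also $\nu(\{0\})=0$, because $\operatorname{tr}\nu_n([0,\delta])\le\delta|\beta|^2$ for every $\delta>0$. Stieltjes inversion in (A.3) now identifies the bounded density $d\nu/d\mu$ at $s>0$ as $\int|1+tm(s)|^{-2}d\Gamma(t)$.

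The positive eigenvalues are almost surely distinct, and $\mu$ has no atoms in $(0,\infty)$. Hence $\max_{i\le n\wedge p}|i/n-\mu((s_i,\infty))|\to0$ in probability. The change of variables $u=\mu((s,\infty))$ gives
$$
\frac1n\sum_ig(i/n)\,\theta_i\theta_i^\top\xrightarrow{P}\int gV\tag{A.4}
$$
for continuous $g$. Since $V$ is bounded, (A.4) extends to indicators of intervals. Taking $g=1$ gives $\int w=0$. Adding the independent noise $e_i$ contributes $(I-G)\int g$, which proves the lemma. ∎

### A.3. Proofs for Section 3

*Proof of Lemma 3.2(i).* Following [24], realize $U_j$ as the ordered eigenbasis of a GOE matrix. Let $\tau$ be the upper tail function of the semicircle law. Up to an error that vanishes in operator norm, $F_j$ is the continuous function $f_j\circ\tau$ of this GOE matrix.

By strong convergence, the $F_j$ converge in norm and trace to $f_j(\omega_j)$, where the $\omega_j$ are free and uniform on $[0,1]$. In particular,
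$$
\text{alternating products have normalized trace }o_P(1)\text{ under }\mathbb P_0.\tag{A.5}
$$

We bound the limiting norm by the argument behind Haagerup-type inequalities [25]. The free product Hilbert space is spanned by alternating words. On it, write
$$f_j(\omega_j)=c_j+d_j+c_j^*.$$
Here $c_j$ prepends a letter of type $j$ to words not starting with $j$. The operator $d_j$ is the compression of $f_j(\omega_j)$ to words starting with $j$, so $\|d_j\|\le K$.

For $i\ne j$, both $d_i$ and $c_i^*$ vanish on the ranges of $c_j$ and $d_j$. An alternating product of length $k$ therefore expands into $2k+1$ terms, of the forms
$$c\cdots c\,c^*\cdots c^*\qquad\text{and}\qquad c\cdots c\,d\,c^*\cdots c^*.$$

For a $D\times D$ matrix $Y$, we have $c_i^*(Y\otimes1)c_j=\delta_{ij}(\int f_jYf_j)\otimes\Pi_j$, where $\Pi_j$ projects onto the words not starting with $j$. Let $R_l$ be the sum of $c_{j_1}\cdots c_{j_l}$ over all alternating sequences with prescribed first and last indices. Applying this identity $l$ times gives
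$$
\|R_l\|^2=\|R_l^*R_l\|\le C\|\mathcal T(f,f)^{l-1}\|\le Cr^{2l}.
$$
After fixing the indices at the ends of the strings, each block of the limit of $B_f^k$ is a sum of at most $C(k+1)$ terms. These have the form $R_lR_{k-l}^*$ or $R_ld_jR_{k-l-1}^*$, with $R_0=I$. Each has norm at most $Cr^k$. ∎

The remaining proofs use a coupling of the two hypotheses. Under $\mathbb P_1$, let $\xi^{(1)},\dots,\xi^{(M)}$ be independent copies of $\xi$, independent of everything else. Choose an orthogonal matrix $O_j$, depending only on $(\xi,\xi^{(j)})$, that maps $\bar\xi$ to $\bar\xi^{(j)}$ and is the identity on the orthogonal complement of their joint span.

Given $\xi$, the $U_j$ are independent. The law of each is invariant under left multiplication by orthogonal matrices fixing $\xi$. Hence, given also $U_j^\top\bar\xi$ and $\xi^{(j)}$, the matrix $\tilde U_j=O_jU_j$ is uniform among orthogonal matrices mapping $U_j^\top\bar\xi$ to $\bar\xi^{(j)}$. Since the frames $\bar\xi^{(j)}$ are independent and uniform, the $\tilde U_j$ are independent Haar matrices.

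We mark objects built from the $\tilde U_j$ with a tilde. Each difference $F_j-\tilde F_j$ has bounded rank.

*Proof of Lemma 3.1.* The trace statement follows from (A.5) and the coupling. For the other statement, it suffices by linearity to treat $D=1$. The case $k=1$ is Lemma 2.1.

Let $k\ge2$, and put $P=I-\bar\xi\bar\xi^\top$. For two columns $x,x'$ of $\bar\xi$, define
$$
y=PF^{(1)}x,\qquad z=F^{(2)}\cdots F^{(k)}x',\qquad \psi=y^\top z .
$$
By induction on $k$, it is enough to prove $\mathbb E\psi^2\to0$.

Fix an orthonormal basis of the range of $P$. In this basis, let $\Xi_{ab}$ be the antisymmetric matrix with entry $1$ at $(a,b)$ and $-1$ at $(b,a)$, with $\Xi_{aa}=0$. Let $\partial_{ab}$ denote differentiation along $U_{j_1}\mapsto e^{t\Xi_{ab}}U_{j_1}$. Conditional invariance gives
$$
\mathbb E\sum_{a,b}\partial_{ab}(y_az_b\psi)=0 .
$$
We consider the three factors in turn.

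Since $\partial_{ab}y=\Xi_{ab}y$, differentiating $y_a$ contributes $(n-d-1)\psi^2$.

Differentiating $\psi$ contributes $\psi$'s derivative along $yz^\top P-Pzy^\top$. This is $O(1)$.

Differentiating $z_b$ replaces a factor $F^{(l)}$ with $j_l=j_1$ by its commutator with $\Xi_{ab}$. For any matrix $Y$ and vector $v$,
$$
\sum_{a,b}y_a(Y\Xi_{ab}v)_b=v^\top PYy-\operatorname{tr}(PY)\,y^\top v .
$$
The matrices $Y$ that occur are $F^{(2)}\cdots F^{(l-1)}$ and $F^{(2)}\cdots F^{(l)}$, with $l\ge3$. These are nonempty alternating products. Their traces are $o_P(n)$ and bounded by $Cn$, so this contribution has expectation $o(n)$.

Thus $(n-d-1)\mathbb E\psi^2=o(n)$. ∎

*Proof of Lemma 3.2(ii).* Regard $[\xi,\xi^{(1)},\dots,\xi^{(M)}]$ as the factor matrix of the same data, with zero loadings on the new columns. Lemma 3.1 applies to this model, with each $w_j$ padded by zeros. Let $E$ be the corresponding isometry.

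We have $I_D\otimes O_j=I+EY_jE^\top$ with $\|Y_j\|\le2$. Hence $F_j-\tilde F_j$ is a sum of three terms $F_j^aEY'E^\top F_j^b$, where $a,b\in\{0,1\}$ and $\|Y'\|\le C$.

Write $B=B_f$ and $\Delta=B-\tilde B$. Each block of $\Delta B^c\Delta$ is a sum of at most $M^2$ terms
$$(F_j-\tilde F_j)(B^c)_{jh}(F_l-\tilde F_l),\qquad h\ne l.$$
Every product occurring in $F_j^a(B^c)_{jh}F_l^b$ is alternating. Lemma 3.1 therefore gives
$$
\|\Delta B^c\Delta\|\le C\|\mathcal T(f,w)^c\|+o_P(1)\le Cr^c+o_P(1).
$$
Expanding $B^k$ according to the first and last occurrences of $\Delta$ yields
$$
B^k=\tilde B^k+\sum_{a+b=k-1}\tilde B^a\Delta\tilde B^b+\sum_{a+b+c=k-2}\tilde B^a\Delta B^c\Delta\tilde B^b .
$$
Applying part (i) to the powers of $\tilde B$ completes the proof. ∎

*Proof of Theorem 3.3.* The level bound is a union bound.

Suppose $\varrho>1$, and choose $r\in(\sqrt\varrho,\varrho)$. Polynomial filters with rational coefficients approximate $w$ in $L^2$, and the spectral radius is continuous. Hence some such tuple $f$ satisfies
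$$\varrho(f,f)^{1/2}<r<\varrho(f,w).$$
Fix $k$ so large that $\varrho(f,w)^k>\tau_*+1$, where $\tau_*=C(k+1)r^k$ is the bound in Lemma 3.2(i). Let $h$ be the index of $(f,k)$.

The statistic $\|B_f^k\|$ is a Lipschitz function of $(U_1,\dots,U_M)$, with a constant independent of $n$. It is unchanged by column sign changes, so it may be regarded as a function on $SO(n)^M$. Concentration and $\alpha_n\ge1/n$ give $c_{h,n}\le\tau_*+o(1)$. Under $\mathbb P_1$, Lemma 3.1 gives $\|B_f^k\|\ge\tau_*+1$ with probability tending to one. This proves (i).

For (ii), the difference $B_f^k-\tilde B_f^k$ has rank at most some constant $b$. The $(b+1)$st singular value of $B_f^k$ is therefore at most $\tau_*+o_P(1)$. By Lemma 3.1, with probability tending to one, some unit vector $v\in\mathbb R^{MD}\otimes\operatorname{col}(\xi)$ satisfies $|B_f^kv|\ge\tau_*+1$. Since $\|B_f^k\|\le C$, the projection of $v$ onto the leading $b$ right singular vectors has norm bounded away from zero.

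Now draw an index $h$ and a singular-vector index independently from a fixed law with full support on $\mathbb N$. Split the selected right singular vector of $B_{f^h}^{k_h}$ into pieces of length $n$, choose one uniformly, and normalize it. Output a uniform unit vector if this is undefined. With probability bounded away from zero, the result has alignment with $\operatorname{col}(\xi)$ bounded away from zero. ∎

### A.4. Proofs for Section 4

*Proof of Lemma 4.1.* We use the notation of Section A.2 and condition on $s$, working on $\mathcal S$. The idea is to show, by integration by parts on the orthogonal group, that the score of $\pi_s$ is nearly linear.

For distinct $i,l\le n\wedge p$, consider the rotation with $\dot v_i=v_l$ and $\dot v_l=-v_i$. Along it, $\dot A_{il}=A_{ll}-A_{ii}$, and the logarithm of (A.1) has derivative $-n(s_i-s_l)A_{il}$. Put $a_i=\mathbb E[A_{ii}\mid s]\in[0,L]$. Integration by parts gives
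$$
n(s_i-s_l)\,\mathbb E[A_{il}^2\mid s]=a_l-a_i.\tag{A.6}
$$
In particular, $a_i$ is nondecreasing in $i$.

Split $[0,1]$ into $J$ equal intervals, and split $[n]$ into the corresponding blocks. For a block $\mathcal I$ of size $k\sim n/J$, let $V_{\mathcal I}$ be the average of $V$ over its interval, and put $W_{\mathcal I}=\Psi+V_{\mathcal I}$. The score of $\pi_s$ in row $i$ is $-\Psi^{-1}\mathbb E[e_i\mid s,y]$. Its difference from the score of $N(0,W_{\mathcal I})$ equals
$$
W_{\mathcal I}^{-1}b_i,\qquad b_i:=\mathbb E[\theta_i-V_{\mathcal I}\Psi^{-1}e_i\mid s,y].
$$
By (A.2), we always have
$$
\sum_{i\in\mathcal I}\mathbb E[|b_i|^2\mid s]\le Ck.\tag{A.7}
$$
If $\mathcal I$ lies beyond both $p$ and $\gamma n$, then $b_i=0$. For large $n$, all but at most two of the other blocks are contained in $[n\wedge p]$. Fix such a block.

Condition also on $y$. Along the same rotation, $\dot x_l=-x_i$. The log-density of $\mathbf V$ now has derivative
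$$
-n(s_i-s_l)A_{il}+\sqrt{ns_i}\,x_l^\top\Psi^{-1}e_i-\sqrt{ns_l}\,e_l^\top\Psi^{-1}x_i .
$$
Integrate by parts against $x_l$, sum over $l\in\mathcal I\setminus\{i\}$, and multiply by $\sqrt{ns_i}/k$. The last two terms of the derivative cancel at $l=i$, so the sums may be extended to all of $\mathcal I$. We obtain $b_i=\mathbb E[R_i\mid s,y]$, where
$$
\begin{aligned}
R_i={}&-\frac nk\sqrt{ns_i}\sum_{l\in\mathcal I}(s_i-s_l)A_{il}x_l
+\frac nk\sum_{l\in\mathcal I}(s_i-s_l)x_lx_l^\top\Psi^{-1}e_i\\
&+\Bigl(\frac1k\sum_{l\in\mathcal I}\theta_l\theta_l^\top-V_{\mathcal I}\Bigr)\Psi^{-1}e_i
-\frac1k\sum_{l\in\mathcal I}\theta_le_l^\top\Psi^{-1}\theta_i+\frac{\theta_i}k .
\end{aligned}
$$

Let $\Delta s$ and $\Delta a$ be the oscillations of $s_i$ and $a_i$ over $\mathcal I$. We bound the conditional second moment of each term, summed over $i\in\mathcal I$.

* By (A.2) and (A.6), the first term contributes at most
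$$C\frac{n^2}{k^2}\sum_{i,l\in\mathcal I}(s_i-s_l)^2\,\mathbb E[A_{il}^2\mid s]\le Cn\,\Delta s\,\Delta a.$$
* The second term contributes at most $Ck(\Delta s)^2\le Ck\,\Delta s$.
* The third term contributes $o(n)$ after averaging over $s\in\mathcal S$. This follows from (A.4) and the uniform integrability provided by (A.2).
* The last two terms contribute $O(1)$, because the $e_l$ are independent of the $\theta_l$.

Both $\sum_{\mathcal I}\Delta s$ and $\sum_{\mathcal I}\Delta a$ are bounded. By the Cauchy–Schwarz inequality,
$$
\sum_{\mathcal I}\min\{J^{-1},\Delta s\,\Delta a\}\le J^{-1/2}\sum_{\mathcal I}(\Delta s\,\Delta a)^{1/2}\le CJ^{-1/2}.
$$
Combining these bounds with (A.7) gives
$$\limsup_n\frac1n\,\mathbb E\Bigl[\mathbf 1_{\mathcal S}\sum_i|b_i|^2\Bigr]\le CJ^{-1/2}.$$

Finally, replace $W_{\mathcal I}$ by $I+f(i/n)$ in the Gaussian score. The additional mean squared error is at most $Cn\|f-w^{(J)}\|_{L^2}^2+o(n)$, where $w^{(J)}$ is the blockwise average of $w$. Apply the logarithmic Sobolev inequality and let $J\to\infty$. ∎

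*Proof of Theorem 4.2.* We prove both claims for the larger data set $\mathcal D=(U_j,s_j)_{j\le M}$.

Identify $\mathbb R^d\otimes\mathbb R^d$ with the $d\times d$ matrices, and define
$$
T_j=\int w_j\otimes w_j,\qquad S_j=I+T_j=\int(I+w_j)\otimes(I+w_j)\succ0 .
$$
Since $\varrho<1$, Lemma A.1 gives a constant $c_0>0$ with
$$
\sum_jS_j^{-1}-(M-1)I\succeq c_0I.\tag{A.8}
$$
Fix $\delta_0>0$. We choose constants in the order $(\kappa,\zeta)$, $(C_0,C_1)$, $\delta$, $\varepsilon$, and then choose filters $f$. Each choice depends only on the model, on $\delta_0$ and on the earlier choices.

**Step 1: truncation.** Take $\kappa<1$ with $G_j\prec\kappa^2I$ for all $j$, and put $\sigma^2=1-\kappa^2$. Let $\eta_j=\kappa\xi+\sigma g_j$, where the $g_j$ are independent standard Gaussian matrices. Generate $X_j$ from $\eta_j$ by (2.1) with loadings $\Lambda_j/\kappa$.

This reproduces $\mathbb P_1$, and the profile of $\eta_j$ in view $j$ is $w_j/\kappa^2$. Given $(\eta_j,X_j)$, the matrix $\xi$ has mean $\kappa\eta_j$ and independent Gaussian entries of variance $\sigma^2$.

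Let $f_j$ be a mollification of $w_j$ on the circle $[0,1)$. It is a filter, and $I+f_j/\kappa^2$ is bounded above and away from zero, uniformly in the mollification. Write $y_i$ for the rows of $U_j^\top\eta_j$, and $\pi_s$ for their conditional law. Let $\mathcal E_j$ be the event on which $\mathcal S$ holds and
$$
\|\eta_j\|^2\le2n,\qquad \sum_i|y_i|^6\le C_1n,\qquad \frac{d\pi_s}{d\mathsf N_{f_j/\kappa^2}}(y)\le e^{\varepsilon n}.
$$
This event depends only on $(s,y)$ and is invariant under row sign changes.

By (A.2), the second condition fails with probability at most $\delta_0+o(1)$ when $C_1\ge1$ is large. Given $s$, the third fails with probability at most $(\mathrm{KL}+1)/(\varepsilon n)$, by Markov's inequality. By Lemma 4.1, its failure probability is at most $\delta_0+o(1)$ once $f_j$ is close enough to $w_j$.

Let $\mathcal A=\{|\xi^\top\xi-nI|\le C_0\sqrt n\}$, with $C_0$ so large that $\mathbb P(\mathcal A^c)\le\delta_0$. Finally, put $\Omega=\sum_j(I+F_j)^{-1}-(M-1)I$ and
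$$
\mathcal G=\{\Omega\succ0,\ \|\Omega^{-1}\|\le C_2,\ \det(I-B_f)\ge e^{-\varepsilon n}\}.
$$
We claim that $\mathbb P_1(\mathcal G)\to1$ for a constant $C_2$ that is uniform over all mollifications close to $w$.

Fix $r\in(\sqrt\varrho,1)$. Some power satisfies $\|\mathcal T(w,w)^{k_0}\|<r^{2k_0}$. This inequality persists for $\mathcal T(f,f)$ and $\mathcal T(f,w)$ when $f$ is near $w$, so Lemma 3.2(ii) applies with a uniform constant. Hence, for a fixed $k$, we have $\|B_f^k\|\le1/2$ with probability tending to one.

On this event $\|B_f^l\|\le C2^{-l/k}$ for all $l$, and Lemma A.1 gives the first two conditions in $\mathcal G$. Moreover,
$$\log\det(I-B_f)=-\sum_{l\ge1}\frac{\operatorname{tr}B_f^l}{l}=o_P(n),$$
by Lemma 3.1 and the geometric bound. This proves the claim.

Let $\mathsf N_0$ be the standard Gaussian measure. Let $\ell_j(\xi)$ be the $\mathsf N_0$-density of the measure $\mathbb P_1(\xi\in\cdot\,,\mathcal E_j\mid U_j,s_j)$. The views are independent given $\xi$. The law of $\mathcal D$, restricted to $\mathcal G\cap\mathcal A\cap\bigcap_j\mathcal E_j$, therefore has $\mathbb P_0$-density
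$$
\mathcal L=\mathbf 1_{\mathcal G}\int_{\mathcal A}\prod_j\ell_j(\xi)\,d\mathsf N_0(\xi).
$$
The omitted probability is at most $(2M+1)\delta_0+o(1)$. We write $\mathbb E_0\mathcal L^2$ as a double integral over $(\xi,\xi')$ and split it according to the size of $Q=\xi^\top\xi'/n$.

**Step 2: a moment-generating function bound.** Fix $j$. Let $(\eta,\xi)$ and $(\eta',\xi')$ be two conditionally independent copies of $(\eta_j,\xi)$ given $(U_j,s_j)$. Let $\mathcal E$ be the event that both satisfy $\mathcal E_j$.

We show that for each $\zeta>0$ there is $t_0\in(0,1/4]$, independent of $\varepsilon$ and $f$, such that
$$
\mathbb E\bigl[\mathbf 1_{\mathcal E}\,e^{\kappa^2\langle\Theta,\eta^\top\eta'\rangle}\bigr]\le2\exp\Bigl\{\frac n2\bigl(\langle\Theta,S_j\Theta\rangle+\zeta|\Theta|^2\bigr)\Bigr\},\qquad|\Theta|\le t_0,\tag{A.9}
$$
provided $\varepsilon$ is small, $f_j$ is close to $w_j$, and $n$ is large.

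Write $\Theta=t\Theta_0$ with $|\Theta_0|=1$, and put $z_i=\kappa^2y_i^\top\Theta_0y_i'$. Averaging over row signs bounds the left side of (A.9) by
$$\mathbb E\Bigl[\mathbf 1_{\mathcal E}\exp\Bigl(\frac{t^2}2\sum_iz_i^2\Bigr)\Bigr].$$
On $\mathcal E$, we have $\sum_i|z_i|^3\le C_1n$. Hence $\sum_iz_i^2\le C_1n$. With $A_*=(3C_1/\zeta)^2$, we also have
$$
\sum_iz_i^2\le\sum_i\min\{z_i^2,A_*\}+\zeta n/3 .
$$

Under $\mathsf N_{f_j/\kappa^2}^{\otimes2}$, the $z_i$ are independent. Since $\kappa^4I+T_j\preceq S_j$, the mean of $\sum_iz_i^2$ is at most $n(\langle\Theta_0,S_j\Theta_0\rangle+\zeta/3)$ when $f_j$ is close to $w_j$. Hoeffding's inequality and the density bound in $\mathcal E_j$ give
$$
\mathbb P\Bigl(\mathcal E,\ \sum_iz_i^2>n(\langle\Theta_0,S_j\Theta_0\rangle+\zeta)\Bigr)\le e^{(2\varepsilon-c_1)n},\qquad c_1=\frac{2\zeta^2}{9A_*^2}.
$$
If $t_0^2\le c_1/C_1$ and $\varepsilon\le c_1/4$, this exceptional event contributes at most one. This proves (A.9).

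**Step 3: small overlaps.** Let $\mathbf G$ be the Gram matrix of $[\xi,\xi']$. It ranges over a space of dimension $d_*=d(2d+1)$. Let $\phi_0$ be its Wishart density under $\mathsf N_0^{\otimes2}$. Let $\phi_j$ be its density under the law of Step 2 restricted to $\mathcal E$. Both laws of $[\xi,\xi']$ are invariant under left rotations, so
$$
\mathbb E_0[\ell_j(\xi)\ell_j(\xi')]=\phi_j(\mathbf G)/\phi_0(\mathbf G).
$$
For $\xi,\xi'\in\mathcal A$ and small $|Q|$, Stirling's formula and a Taylor expansion of $\log\det$ give
$$
\phi_0(\mathbf G)\ge C^{-1}n^{-d_*/2}\exp\bigl(-\tfrac n2|Q|^2-C_dn|Q|^3\bigr),\tag{A.10}
$$
where $C_d$ depends only on $d$.

To bound $\phi_j$, condition on $(\eta,\eta')$ and tilt the law of $(\xi,\xi')$ by $e^{\langle\Theta,\xi^\top\xi'\rangle}$, where $|\Theta|\le t_0$. Under the tilted law, the rows of $[\xi,\xi']$ are independent Gaussian vectors. They have a common covariance bounded above and below, and their mean matrix has rank at most $2d$.

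Thus $\mathbf G$ is the sum of a central Wishart matrix with $n-2d$ degrees of freedom and an independent matrix. Its tilted density is at most $Cn^{-d_*/2}$.

Next we bound the normalizing constant of the tilt. Write $\xi=\kappa\eta+\sigma g$ and $\xi'=\kappa\eta'+\sigma g'$. Separate the terms linear in $(g,g')$ from the bilinear term by the Cauchy–Schwarz inequality. On $\mathcal E$, this gives
$$
\begin{aligned}
\mathbb E\bigl[e^{\langle\Theta,\xi^\top\xi'\rangle}\bigm|\eta,\eta'\bigr]
&\le e^{\kappa^2\langle\Theta,\eta^\top\eta'\rangle+4\sigma^2n|\Theta|^2}\det(I-4\sigma^4\Theta\Theta^\top)^{-n/4}\\
&\le e^{\kappa^2\langle\Theta,\eta^\top\eta'\rangle+6\sigma^2n|\Theta|^2}.
\end{aligned}
$$
Undo the tilt, apply (A.9), and take $\Theta=S_j^{-1}Q$. This choice is allowed for $|Q|\le\delta$ when $\delta$ is small. We obtain
$$
\phi_j(\mathbf G)\le Cn^{-d_*/2}\exp\Bigl\{-\frac n2\langle Q,S_j^{-1}Q\rangle+n\Bigl(\frac\zeta2+6\sigma^2\Bigr)\|S_j^{-1}\|^2|Q|^2\Bigr\}.
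$$

Choose $\sigma$ and $\zeta$ small relative to $c_0$, and then choose $\delta$ small. By (A.8) and (A.10),
$$
\frac{\prod_j\phi_j}{\phi_0^{M-1}}\le Cn^{-d_*/2}e^{-c_0n|Q|^2/4}\qquad\text{on }\{\xi,\xi'\in\mathcal A,\ |Q|\le\delta\}.
$$
Drop the factor $\mathbf 1_{\mathcal G}$ and use the independence of the views under $\mathbb P_0$. The contribution of this region to $\mathbb E_0\mathcal L^2$ is at most the integral of the last bound in $\mathbf G$.

The diagonal blocks of $\mathbf G$ range over a set of volume $O(n^{d(d+1)/2})$. Integrating over the off-diagonal block $nQ$ gives $O(n^{d^2/2})$. Since $d(d+1)+d^2=d_*$, the contribution is $O(1)$. With an additional factor $|Q|^2$ in the integrand, it is $O(1/n)$.

**Step 4: large overlaps.** On $\mathcal E_j$, the conditional density of $\eta_j$ is at most $e^{\varepsilon n}$ times that of $N(0,I+F_j/\kappa^2)$. Passing from $\eta_j$ to $\xi$ gives
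$$\ell_j\,d\mathsf N_0\le e^{\varepsilon n}\,dN(0,I+F_j).$$
By Lemma A.1, on $\mathcal G$,
$$
\prod_j\ell_j\,d\mathsf N_0\le e^{M\varepsilon n}\det(I-B_f)^{-1/2}\,dN(0,\Omega^{-1}).
$$

Fix $\xi\in\mathcal A$ and draw $\xi'$ from $N(0,\Omega^{-1})$. Each entry of $\xi^\top\xi'$ is centered Gaussian with variance at most $2C_2n$. The region $|Q|>\delta$ therefore contributes at most
$$
2d^2\exp\Bigl\{(2M+1)\varepsilon n-\frac{\delta^2n}{4d^2C_2}\Bigr\}.
$$
This tends to zero when $\varepsilon$ is small. The same holds with an additional factor $|Q|^2$, which is bounded for $\xi,\xi'\in\mathcal A$.

**Step 5: conclusion.** Steps 3 and 4 give $\mathbb E_0\mathcal L^2=O(1)$. For any events $\mathcal B_n$ determined by $\mathcal D$,
$$
\mathbb P_1(\mathcal B_n)\le(2M+1)\delta_0+o(1)+\{\mathbb E_0\mathcal L^2\cdot\mathbb P_0(\mathcal B_n)\}^{1/2}.
$$
Since $\delta_0$ is arbitrary, this proves (i).

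For (ii), define
$$\mathbf M=\mathbf 1_{\mathcal G}\int_{\mathcal A}\frac{\xi\xi^\top}{n}\prod_j\ell_j\,d\mathsf N_0.$$
The quantity $\mathbb E_0|\mathbf M|^2$ is the preceding double integral with the additional factor $|Q|^2$, so it tends to zero. On $\mathcal A$, we have $|\bar\xi^\top\hat u|^2\le2|\xi^\top\hat u|^2/n$ for large $n$. Therefore
$$
\mathbb E_1|\bar\xi^\top\hat u|^2\le(2M+1)\delta_0+o(1)+2\,\mathbb E_0[\hat u^\top\mathbf M\hat u]\le(2M+1)\delta_0+o(1).
$$
Letting $\delta_0\to0$ proves (ii). ∎

### A.5. Proofs for Section 5

*Proof of Proposition 5.1.* The matrix $\mathcal T(w,w)$ has the same eigenvalues as the nonnegative symmetric matrix $bb^\top-\operatorname{diag}(v_j)$, where $b_j=\sqrt{v_j}$. By the Perron–Frobenius theorem, $\varrho$ is the largest eigenvalue of this matrix. A Schur complement shows that $\varrho-1$ has the sign of $b^\top\{I+\operatorname{diag}(v_j)\}^{-1}b-1$. For $M=2$, we have $\varrho^2=v_1v_2$. This proves (i).

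Drop the index $j$. Expanding $m$ and (A.3) at infinity gives
$$
\int s\,d\mu=\gamma\int t\,dH,\qquad \operatorname{Var}_\mu(s)=\gamma\int t^2dH,\qquad \int s\,d\nu=G\Bigl(\gamma\int t\,dH+\bar t\Bigr).
$$

If $\gamma<1$, then $V$ vanishes outside $[0,\gamma]$ and has integral $G$. Hence $\int V^2\ge G^2/\gamma$, which is the inequality in (ii). Equality requires $V$ to be constant on $[0,\gamma]$. In that case $\int s\,d\nu=G\int t\,dH$, so $\bar t=(1-\gamma)\int t\,dH$.

Extend $q$ by zero beyond $\gamma$. The same moment identities give $\int wq=G\bar t$, and the Cauchy–Schwarz inequality yields the bound in (iii). If $d\Gamma\propto t\,dH$, the equation for $m$ shows that the right side of (A.3) is proportional to $1+zm(z)$. Then $d\nu\propto s\,d\mu$, so $w$ is affine in $q$ and equality holds. ∎

*Proof of Proposition 5.2.* The map $T:Y\mapsto\int wYw$ is self-adjoint, and $\mathcal T(w,w)^2=\operatorname{diag}(T^2,T^2)$. Hence
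$$
\varrho=\|T\|\ge\langle aa^\top,T(aa^\top)\rangle=\int(a^\top wa)^2=\varrho_a .
$$
Equality forces $aa^\top$ to be an eigenvector of $T$. For every $b\perp a$, we then have
$$\int(b^\top wa)^2=b^\top T(aa^\top)b=0.$$
Since $b^\top Ga=0$, it follows that $b^\top\nu a=0$. By (A.3), the Stieltjes transform of $b^\top\Gamma a$ vanishes on the open set $\{-1/m(z):\operatorname{Im}z>0\}$. Therefore $b^\top\Gamma a=0$. ∎

## References

[1] Hotelling, H. (1936). Relations between two sets of variates. *Biometrika* 28.

[2] Kettenring, J. R. (1971). Canonical analysis of several sets of variables. *Biometrika* 58.

[3] Bao, Z., Hu, J., Pan, G. and Zhou, W. (2019). Canonical correlation coefficients of high-dimensional Gaussian vectors: finite rank case. *Ann. Statist.* 47.

[4] Ma, Z. and Yang, F. Sample canonical correlation coefficients of high-dimensional random vectors with finite rank correlations. arXiv:2102.03297.

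[5] Bykhovskaya, A. and Gorin, V. High-dimensional canonical correlation analysis. arXiv:2306.16393.

[6] Johnstone, I. M. and Onatski, A. (2020). Testing in high-dimensional spiked models. *Ann. Statist.* 48.

[7] Du, H., Hu, H. and Lepsveridze, S. (2026). Optimal spectral algorithms for correlated two-view models in high dimensions. arXiv:2605.19364.

[8] Li, Z. (2025). The algorithmic phase transition in correlated spiked models. arXiv:2511.06040.

[9] Yang, X., Sen, S. and Lu, Y. M. (2026). Work on spectral thresholds for multi-view spiked Wigner models, as described in [7].

[10] Mergny, P. and Zdeborová, L. (2025). Spectral thresholds in correlated spiked models and fundamental limits of partial least squares. arXiv:2510.17561.

[11] Yang, Y. and Pan, G. (2015). Independence test for high dimensional data based on regularized canonical correlation coefficients. arXiv:1503.05324.

[12] Li, H. (2026). Adaptable regularized CCA tests for independence of high-dimensional random vectors. arXiv:2607.10500.

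[13] Seong, G., Hong, S. and Jung, S. (2026). Augmented James–Stein estimation for leading eigenvectors and eigenspaces in high dimensions. arXiv preprint.

[14] Bach, F. R. and Jordan, M. I. (2005). A probabilistic interpretation of canonical correlation analysis. Technical report, University of California, Berkeley.

[15] Silverstein, J. W. and Choi, S.-I. (1995). Analysis of the limiting spectral distribution of large dimensional random matrices. *J. Multivariate Anal.* 54.

[16] Ledoit, O. and Péché, S. (2011). Eigenvectors of some large sample covariance matrix ensembles. *Probab. Theory Related Fields* 151.

[17] Krzakala, F., Moore, C., Mossel, E., Neeman, J., Sly, A., Zdeborová, L. and Zhang, P. (2013). Spectral redemption in clustering sparse networks. *Proc. Natl. Acad. Sci. USA* 110.

[18] Cébron, G., Dahlqvist, A. and Gabriel, F. (2024). Freeness of type B and conditional freeness for random matrices. *Indiana Univ. Math. J.* 73.

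[19] Perry, A., Wein, A. S., Bandeira, A. S. and Moitra, A. (2018). Optimality and sub-optimality of PCA I: spiked random matrix models. *Ann. Statist.* 46.

[20] Rubio, F. and Mestre, X. (2011). Spectral convergence for a general class of random matrices. *Statist. Probab. Lett.* 81.

[21] Schultz, H. (2005). Non-commutative polynomials of independent Gaussian random matrices. The real and symplectic cases. *Probab. Theory Related Fields* 131.

[22] Ledoux, M. (2001). *The Concentration of Measure Phenomenon*. American Mathematical Society.

[23] Saade, A., Krzakala, F. and Zdeborová, L. (2014). Spectral clustering of graphs with the Bethe Hessian. *Advances in Neural Information Processing Systems* 27.

[24] Collins, B. and Male, C. (2014). The strong asymptotic freeness of Haar and deterministic matrices. *Ann. Sci. Éc. Norm. Supér.* 47.

[25] Ricard, É. and Xu, Q. (2006). Khintchine type inequalities for reduced free products and applications. *J. Reine Angew. Math.* 599.
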